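\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\va}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\cp}[2]{[#1|#2]}
\allowdisplaybreaks

\begin{document}
\title{On the bialgebra axiom for cross products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bulacu, Caenepeel and Torrecillas found six lists of conditions, each of which is
necessary and sufficient for a cross product $A\ot B$ in a braided monoidal category
to be a bialgebra. We give a short proof of their theorem, without string diagrams.
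The conditions are components of the bialgebra axiom, and one application of
associativity, together with its images under two symmetries, reassembles the axiom
from each list. We also prove the version of the theorem that is stated in terms of
actions and coactions.
\end{abstract}
\maketitle

\section*{Introduction}
Two algebras $A$ and $B$ in a monoidal category can be glued along a morphism
$\psi:B\ot A\to A\ot B$ to a cross product algebra, and two coalgebras can be glued along
$\phi:A\ot B\to B\ot A$ to a cross product coalgebra. If the category is braided and
$A$ and $B$ carry both structures, one may ask whether $H=A\ot B$ becomes a bialgebra.
Bialgebras of this form are due to Bespalov and Drabant \cite{bd1} and to Caenepeel, Ion,
Militaru and Zhu \cite{cimz}. They include the biproducts of Radford \cite{rad} and the double cross
products of Majid \cite{maj}.

Necessary conditions were given in \cite{bd1}, where they were shown to be sufficient under an extra
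recursiveness assumption. The general question was answered by Bulacu, Caenepeel and Torrecillas:
\cite[Theorem 4.6]{bct} gives six lists of necessary and sufficient conditions, and
\cite[Theorem 5.4]{bct} restates four of them in terms of actions and coactions. This answer is the
starting point of recent work of Li \cite{li}. The only proof that we know of is the original one.
It rests on four computations with string diagrams, about forty diagrams in all.

Our aim is to prove the theorem without these computations. The axiom
$\Delta(xy)=\Delta(x)\Delta(y)$ has two inputs and two outputs. Each input can be restricted to $A$ or $B$,
and each output can be projected onto $A$ or $B$. We call the resulting equations the
\emph{components} of the axiom. In Section \ref{se:comp} we check that the sixteen equations in the six
lists are components, and from then on their explicit form is irrelevant. To enlarge an input
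from $B$ to $H$ we use
\[
\Delta(ab\,y)=\Delta(a)\Delta(by)=\Delta(a)\Delta(b)\Delta(y)=\Delta(ab)\Delta(y).
\]
The point is that this argument still works when the outputs have been projected onto $A$,
because the projection $H\to A$ is left $H$-linear. By symmetry we obtain one rule
for each of the four positions (Lemma \ref{le:main}). The theorem follows by applying these rules
a few times, see Theorem \ref{th:main}. The version with actions and coactions is Theorem \ref{th:act}.

Composing the axiom with units and counits is how the conditions were found in \cite{bd1,bct}, and
duality is used in both papers. The displayed argument, with no projection on the outputs, is familiar; for
cross products it is the criterion for multiplicativity in \cite[Prop.~2.6]{bd2}. Our contribution is its
projected form, and the observation that this form and its symmetric images account for all six lists.
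No result of \cite{bct} is used. We correct one small point in the statement of the theorem, see
Remark \ref{re:norm}. We do not decide whether the conditions of \cite{bd1} are sufficient by themselves,
and we do not discuss the results of \cite{bct} on antipodes and Hopf algebra projections.
Numbers in \cite{bd2,bct} refer to the arXiv versions.

\section{Preliminary results}\label{se:prelim}
We work in a braided monoidal category $\Cc$ with braiding $c$, which we may take to be strict \cite{kas}.
An object also denotes its identity morphism. Composition is written as juxtaposition, and takes precedence over
all other operations. For $u:X\to X_1\ot X_2$ and $v:Y\to Y_1\ot Y_2$ we put
\[
u\bx v=(X_1\ot c_{X_2,Y_1}\ot Y_2)(u\ot v).
\]
The way in which the two targets are split will always be clear from the morphism that is applied next.
The naturality of $c$ gives
\begin{equation}\label{eq:nat}
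(f_1\ot f_2)u\bx (g_1\ot g_2)v=(f_1\ot g_1\ot f_2\ot g_2)(u\bx v).
\end{equation}
If $R$ is an algebra, $u:X\to R$ and $v:Y\to R$, we write $u\cdot v=m_R(u\ot v):X\ot Y\to R$.
This product is associative, and algebra morphisms preserve it. In a tensor product algebra
$R\ot S$ we have $u\cdot v=(m_R\ot m_S)(u\bx v)$.

Let $A$ and $B$ be algebras and coalgebras, with no compatibility assumed, and take
$\psi:B\ot A\to A\ot B$ and $\phi:A\ot B\to B\ot A$. On $H=A\ot B$ we consider
\begin{align*}
m&=(m_A\ot m_B)(A\ot\psi\ot B),&\eta&=\eta_A\ot\eta_B,\\
\Delta&=(A\ot\phi\ot B)(\Delta_A\ot\Delta_B),&\va&=\va_A\ot\va_B,
\end{align*}
together with the inclusions and projections
\[
j=A\ot\eta_B,\qquad i=\eta_A\ot B,\qquad p=A\ot\va_B,\qquad \pi=\va_A\ot B.
\]
We call $(A,B,\psi,\phi)$ a \emph{datum} if $(H,m,\eta)$ is an algebra and $(H,\Delta,\va)$ is a coalgebra.
The unit and counit laws of $H$ amount to
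\begin{equation}\label{eq:unit}
\psi(\eta_B\ot A)=j,\quad \psi(B\ot\eta_A)=i,\quad (\va_B\ot A)\phi=p,\quad (B\ot\va_A)\phi=\pi,
\end{equation}
and they give
\begin{equation}\label{eq:basic}
\begin{aligned}
m(j\ot j)&=jm_A,& m(i\ot i)&=im_B,& m(j\ot i)&=\Id_H,& m(i\ot j)&=\psi,\\
(p\ot p)\Delta&=\Delta_Ap,&(\pi\ot\pi)\Delta&=\Delta_B\pi,&(p\ot\pi)\Delta&=\Id_H,&(\pi\ot p)\Delta&=\phi.
\end{aligned}
\end{equation}
In particular, for a datum, $j$ and $i$ are algebra morphisms and $j\cdot i=\Id_H$.

\begin{definition}
We call $(A,B,\psi,\phi)$ \emph{normalized} if
\begin{gather}
\va_X\eta_X=\Id,\quad \Delta_X\eta_X=\eta_X\ot\eta_X,\quad \va_Xm_X=\va_X\ot\va_X\quad (X=A,B),\label{eq:N1}\\
\phi\eta=\eta_B\ot\eta_A,\qquad \va\psi=\va_B\ot\va_A.\label{eq:N2}
\end{gather}
\end{definition}

Two symmetries will be used throughout. The \emph{dual} of a statement is the same statement for
$(A,B,\phi,\psi)$ in the opposite category. Duality interchanges $m$ and $\Delta$, $j$ and $p$, and $i$ and $\pi$.
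The \emph{mirror image} of a statement is the same statement for $(B,A,\psi,\phi)$ in $\Cc$ with the
reversed tensor product. It interchanges $j$ and $i$, and $p$ and $\pi$. In both categories the braiding
at $(X,Y)$ is the morphism $c_{Y,X}$ of $\Cc$. Both symmetries preserve data, normalization, and the equation
$\Delta m=(m\ot m)(\Delta\bx\Delta)$.

\begin{lemma}\label{le:norm}
A datum with $\va_A\eta_A=\Id$ is normalized if and only if $\va\eta=\Id$, $\Delta\eta=\eta\ot\eta$ and
$\va m=\va\ot\va$.
\end{lemma}

\begin{proof}
The equation $\va\eta=\Id$ says that $\va_B\eta_B=\Id$; assume that it holds. Composing
$\Delta\eta=\eta\ot\eta$ with $p\ot p$, $\pi\ot\pi$ and $\pi\ot p$ gives, by \eqref{eq:basic}, the formulas for
$\Delta_A\eta_A$, $\Delta_B\eta_B$ and $\phi\eta$. These three formulas give back $\Delta\eta=\eta\ot\eta$ by the
definition of $\Delta$. The argument for $\va m$ is dual.
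\end{proof}

\begin{remark}\label{re:norm}
The equation $\va_A\eta_A=\Id$ is part of the definition of a cross product bialgebra in \cite{bd1}, while in
\cite{bct} it is treated as a consequence of the bialgebra axioms. It has to be assumed.
Indeed, let $A=B=k$ be a field, let $\psi=\phi=\Id$, and put $\Delta_A=\va_B=t$ and $\Delta_B=\va_A=t^{-1}$ for a scalar
$t\neq 0,1$. Then $H$ is the trivial bialgebra, but $\va_A\eta_A\neq\Id$.
The assumption costs no generality. If $H$ is a bialgebra, then $s=\va_A\eta_A$ and $t=\va_B\eta_B$ are mutually
inverse endomorphisms of the unit object. Replacing $(\Delta_A,\va_A,\Delta_B,\va_B)$ by
$(s\Delta_A,t\va_A,t\Delta_B,s\va_B)$ makes $\va_A\eta_A=\Id$, and does not change $H$.
\end{remark}

\section{Components of the bialgebra axiom}\label{se:comp}
In this Section we assume only \eqref{eq:unit}, \eqref{eq:N1} and \eqref{eq:N2}; neither the associativity of $m$ nor
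the coassociativity of $\Delta$ is needed. We write $e_A=j$, $e_B=i$, $q_A=p$, $q_B=\pi$ and $e_H=q_H=\Id_H$.

\begin{definition}
For $X,Y,U,V\in\{A,B,H\}$, the \emph{component} $\cp{XY}{UV}$ is the equation
\[
(q_U\ot q_V)\Delta m(e_X\ot e_Y)=(q_Um\ot q_Vm)(\Delta e_X\bx\Delta e_Y).
\]
\end{definition}

Thus $\cp{HH}{HH}$ says that $\Delta$ is multiplicative. If a component holds, then so does every component obtained
from it by replacing letters $H$ by $A$ or $B$; we call this \emph{weakening}.
The dual of $\cp{XY}{UV}$ is $\cp{UV}{XY}$. Its mirror image is obtained from $\cp{YX}{VU}$ by interchanging the
letters $A$ and $B$.

To write out the components we need names for some restrictions of $m$ and $\Delta$. We put
$\alpha=p\psi$, $\beta=\pi\psi$, $\lambda=\phi j$, $\rho=\phi i$, and
\begin{equation}\label{eq:names}
\begin{aligned}
m_l&=m(i\ot H)=(A\ot m_B)(\psi\ot B),&\mu_B&=\pi m_l=m_B(\beta\ot B),\\
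m_r&=m(H\ot j)=(m_A\ot B)(A\ot\psi),&\mu_A&=pm_r=m_A(A\ot\alpha),\\
\Delta_l&=(\pi\ot H)\Delta=(\phi\ot B)(A\ot\Delta_B),&\delta_B&=\Delta_li=(\rho\ot B)\Delta_B,\\
\Delta_r&=(H\ot p)\Delta=(A\ot\phi)(\Delta_A\ot B),&\delta_A&=\Delta_rj=(A\ot\lambda)\Delta_A.
\end{aligned}
\end{equation}
Inserting \eqref{eq:N1} in the definitions of $m$ and $\Delta$, we find
\begin{equation}\label{eq:lin}
pm=\mu_A(H\ot p),\quad \pi m=\mu_B(\pi\ot H),\quad \Delta j=(H\ot j)\delta_A,\quad \Delta i=(i\ot H)\delta_B.
\end{equation}

The next Proposition serves only to identify our conditions with those of \cite{bct}. Its last column gives the number
of the corresponding diagram in that paper.

\begin{proposition}\label{pr:table}
The following components have the explicit form indicated.
\[
\begin{array}{lr@{\;=\;}ll}
\cp{AA}{HA}&\delta_Am_A&(m\ot m_A)(\delta_A\bx\delta_A)&{\rm (4.4.a)}\\
\cp{BB}{BH}&\delta_Bm_B&(m_B\ot m)(\delta_B\bx\delta_B)&{\rm (4.4.b)}\\
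\cp{AB}{BA}&\phi&(m_B\ot m_A)(\lambda\bx\rho)&{\rm (4.4.c)}\\
\cp{BA}{HH}&\Delta\psi&(m_l\ot m_r)(\delta_B\bx\delta_A)&{\rm (4.4.d)}\\
\cp{HA}{AA}&\Delta_A\mu_A&(\mu_A\ot\mu_A)(\Delta\bx\Delta_A)&{\rm (4.4.e)}\\
\cp{BH}{BB}&\Delta_B\mu_B&(\mu_B\ot\mu_B)(\Delta_B\bx\Delta)&{\rm (4.4.f)}\\
\cp{BA}{AB}&\psi&(\alpha\ot\beta)(\Delta_B\bx\Delta_A)&{\rm (4.4.g)}\\
\cp{HH}{BA}&\phi m&(\mu_B\ot\mu_A)(\Delta_l\bx\Delta_r)&{\rm (4.4.h)}\\
\cp{AA}{AA}&\Delta_Am_A&(\mu_A\ot m_A)(\delta_A\bx\Delta_A)&{\rm (4.9.a)}\\
\cp{BB}{BB}&\Delta_Bm_B&(m_B\ot\mu_B)(\Delta_B\bx\delta_B)&{\rm (4.9.b)}\\
\cp{AA}{BA}&\lambda m_A&(\mu_B\ot m_A)(\lambda\bx\delta_A)&{\rm (4.9.c)}\\
\cp{BB}{BA}&\rho m_B&(m_B\ot\mu_A)(\delta_B\bx\rho)&{\rm (4.9.d)}\\
\cp{BA}{AA}&\Delta_A\alpha&(\alpha\ot\mu_A)(\delta_B\bx\Delta_A)&{\rm (4.9.e)}\\
\cp{BA}{BB}&\Delta_B\beta&(\mu_B\ot\beta)(\Delta_B\bx\delta_A)&{\rm (4.9.f)}\\
\cp{HA}{BH}&\Delta_lm_r&(\mu_B\ot m_r)(\Delta_l\bx\delta_A)&{\rm (4.10.a)}\\
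\cp{BH}{HA}&\Delta_rm_l&(m_l\ot\mu_A)(\delta_B\bx\Delta_r)&{\rm (4.10.b)}
\end{array}
\]
\end{proposition}

\begin{proof}
The left hand sides are read off from \eqref{eq:basic} and \eqref{eq:names}. On the right hand sides we insert
\eqref{eq:lin}, and use \eqref{eq:nat} to move the morphisms $j,i,p,\pi$ across the braiding. Each of them then
cancels by $pj=\Id_A$ or $\pi i=\Id_B$, or is absorbed by the definition of $m_l,m_r,\Delta_l,\Delta_r$, or by one of
\begin{align*}
\mu_A(j\ot A)&=m_A,&\mu_A(i\ot A)&=\alpha,&(p\ot A)\delta_A&=\Delta_A,&(\pi\ot A)\delta_A&=\lambda,\\
\mu_B(B\ot i)&=m_B,&\mu_B(B\ot j)&=\beta,&(B\ot\pi)\delta_B&=\Delta_B,&(B\ot p)\delta_B&=\rho.
\end{align*}
These are immediate from \eqref{eq:unit} and \eqref{eq:names}. For instance, for $\cp{AA}{BA}$ we get
\[
(\pi m\ot pm)(\Delta j\bx\Delta j)=(\mu_B\ot\mu_A)\bigl((\pi\ot j)\delta_A\bx(H\ot pj)\delta_A\bigr)
=(\mu_B\ot m_A)(\lambda\bx\delta_A).\qedhere
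\]
\end{proof}

\section{Cross product bialgebras}\label{se:main}
In the two Lemmas below $(A,B,\psi,\phi)$ is a normalized datum. Then $H\ot H$ is an algebra, and $\cp{XY}{UV}$ says that
$\Delta(e_X\cdot e_Y)$ and $\Delta e_X\cdot\Delta e_Y$ agree after composition with $q_U\ot q_V$.

\begin{lemma}\label{le:easy}
{\rm (i)} $\cp{AB}{BA}\Rightarrow\cp{AB}{HH}$. Dually, $\cp{BA}{AB}\Rightarrow\cp{HH}{AB}$.\\
{\rm (ii)} $\cp{AA}{UA}\Rightarrow\cp{AA}{UH}$. Dually, $\cp{XA}{AA}\Rightarrow\cp{XH}{AA}$.
\end{lemma}

\begin{proof}
(i) Consider $j_1=j\ot\eta$, $\kappa=i\ot j$ and $i_2=\eta\ot i$, all with target $H\ot H$. From $j\cdot i=\Id_H$ we get
$j_1\cdot\kappa=H\ot j$, $\kappa\cdot i_2=i\ot H$ and $j_1\cdot\kappa\cdot i_2=\Id_{H\ot H}$. Hence
\[
\Delta j=(j_1\cdot\kappa\lambda)\Delta_A,\qquad \Delta i=(\kappa\rho\cdot i_2)\Delta_B,\qquad
\Delta=(j_1\cdot\kappa\phi\cdot i_2)(\Delta_A\ot\Delta_B).
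\]
The hypothesis says that $\phi=\lambda\cdot\rho$ in the tensor product algebra $B\ot A$. Since $\kappa$ is an algebra
morphism, $\kappa\phi=\kappa\lambda\cdot\kappa\rho$, and therefore $\Delta j\cdot\Delta i=\Delta=\Delta(j\cdot i)$.

(ii) By \eqref{eq:lin}, both $\Delta(j\cdot j)=(H\ot j)\delta_Am_A$ and
$\Delta j\cdot\Delta j=(H\ot j)(\delta_A\cdot\delta_A)$ factor through $H\ot j$. As $pj=\Id_A$, nothing is lost by
applying $p$ to the second output.
\end{proof}

\begin{lemma}\label{le:main}
If $\cp{AB}{HH}$ holds, then we have the following rules.
\begin{itemize}
\item[(a)] Let $U,V\in\{A,H\}$. If $Y=B$ or $\cp{AH}{UV}$ holds, then $\cp{BY}{UV}\Rightarrow\cp{HY}{UV}$.
\item[(b)] Let $U,V\in\{B,H\}$. If $X=A$ or $\cp{HB}{UV}$ holds, then $\cp{XA}{UV}\Rightarrow\cp{XH}{UV}$.
\end{itemize}
If $\cp{HH}{AB}$ holds, then we have the following rules.
\begin{itemize}
\item[(c)] Let $X,Y\in\{A,H\}$. If $V=B$ or $\cp{XY}{AH}$ holds, then $\cp{XY}{BV}\Rightarrow\cp{XY}{HV}$.
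\item[(d)] Let $X,Y\in\{B,H\}$. If $U=A$ or $\cp{XY}{HB}$ holds, then $\cp{XY}{UA}\Rightarrow\cp{XY}{UH}$.
\end{itemize}
\end{lemma}

\begin{proof}
Rule (b) is the mirror image of (a), and (c) and (d) are the duals of (a) and (b). So we only have to prove (a).
Put $q=q_U\ot q_V$ and $\mu_H=m$. For morphisms $w,u$ with target $H\ot H$, \eqref{eq:lin} and \eqref{eq:nat} give
$q(w\cdot u)=(\mu_U\ot\mu_V)(w\bx qu)$. Thus $q(w\cdot u)$ depends on $u$ only through $qu$. With $y=e_Y$ we now have
\[
q\Delta(\Id_H\cdot y)=q\Delta\bigl(j\cdot(i\cdot y)\bigr)=q\bigl(\Delta j\cdot\Delta(i\cdot y)\bigr)
=q(\Delta j\cdot\Delta i\cdot\Delta y)=q(\Delta\cdot\Delta y).
\]
The first equality is associativity. The second follows from $\cp{AH}{UV}$; if $Y=B$, then $i\cdot y=im_B$, and it follows
from $\cp{AB}{HH}$ instead. The third follows from $\cp{BY}{UV}$ and the observation just made. The last is $\cp{AB}{HH}$.
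\end{proof}

We can now prove \cite[Theorem 4.6]{bct}. Proposition \ref{pr:table} shows that (ii--vii) below are the conditions
that carry the same numbers there. Four of the lists share the components
\begin{equation}\label{eq:common}
\cp{AB}{BA},\quad\cp{BA}{AB},\quad\cp{AA}{AA},\quad\cp{BB}{BB}.
\end{equation}

\begin{theorem}\label{th:main}
For a datum $(A,B,\psi,\phi)$ in a braided monoidal category, the following are equivalent:
\begin{itemize}
\item[(i)] $H$ is a bialgebra, and $\va_A\eta_A=\Id$;
\item[(ii)] the datum is normalized, and $\cp{AA}{HA}$, $\cp{BB}{BH}$, $\cp{AB}{BA}$, $\cp{BA}{HH}$ hold;
\item[(iii)] the datum is normalized, and $\cp{HA}{AA}$, $\cp{BH}{BB}$, $\cp{BA}{AB}$, $\cp{HH}{BA}$ hold;
\item[(iv)] the datum is normalized, and \eqref{eq:common}, $\cp{BA}{HH}$, $\cp{AA}{BA}$, $\cp{BB}{BA}$ hold;
\item[(v)] the datum is normalized, and \eqref{eq:common}, $\cp{HH}{BA}$, $\cp{BA}{AA}$, $\cp{BA}{BB}$ hold;
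\item[(vi)] the datum is normalized, and \eqref{eq:common}, $\cp{HA}{BH}$, $\cp{BB}{BA}$, $\cp{BA}{AA}$ hold;
\item[(vii)] the datum is normalized, and \eqref{eq:common}, $\cp{BH}{HA}$, $\cp{AA}{BA}$, $\cp{BA}{BB}$ hold.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{le:norm}, (i) says that the datum is normalized and satisfies $\cp{HH}{HH}$. So (i) implies all the other
assertions, by weakening. We show that ${\rm (vi)}\Rightarrow{\rm (iv)}\Rightarrow{\rm (ii)}\Rightarrow{\rm (i)}$; the
chain ${\rm (vii)}\Rightarrow{\rm (v)}\Rightarrow{\rm (iii)}\Rightarrow{\rm (i)}$ is its dual. By Lemma \ref{le:easy} (i),
rules (a) and (b) are available under (ii), and all four rules are available under (iv) and (vi).

$\underline{{\rm (ii)}\Rightarrow{\rm (i)}}$. Lemma \ref{le:easy} (ii) and its mirror image give $\cp{AA}{HH}$ and
$\cp{BB}{HH}$. Then
\begin{gather*}
\cp{AA}{HH}\overset{\rm (b)}{\Longrightarrow}\cp{AH}{HH},\qquad
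\cp{BB}{HH}\overset{\rm (a)}{\Longrightarrow}\cp{HB}{HH},\\
\cp{BA}{HH}\overset{\rm (a)}{\Longrightarrow}\cp{HA}{HH}\overset{\rm (b)}{\Longrightarrow}\cp{HH}{HH},
\end{gather*}
where the first line supplies the side conditions for the second.

$\underline{{\rm (iv)}\Rightarrow{\rm (ii)}}$. Lemma \ref{le:easy} (ii) turns $\cp{AA}{AA}$ into $\cp{AA}{AH}$. Hence
rule (c) turns $\cp{AA}{BA}$ into $\cp{AA}{HA}$. The mirror image of this argument gives $\cp{BB}{BH}$.

$\underline{{\rm (vi)}\Rightarrow{\rm (iv)}}$. Since $\cp{HA}{BH}$ weakens to $\cp{AA}{BA}$, only $\cp{BA}{HH}$ is missing.
Lemma \ref{le:easy} (ii) turns $\cp{AA}{AA}$ and $\cp{BA}{AA}$ into $\cp{AH}{AA}$ and $\cp{BH}{AA}$. Therefore
\[
\cp{BH}{AA}\overset{\rm (a)}{\Longrightarrow}\cp{HH}{AA}\overset{\rm (d)}{\Longrightarrow}\cp{HH}{AH}.
\]
In particular $\cp{HA}{AH}$ holds, so rule (c) turns $\cp{HA}{BH}$ into $\cp{HA}{HH}$, which weakens to $\cp{BA}{HH}$.
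\end{proof}

\section{Actions and coactions}\label{se:act}
To deduce \cite[Theorem 5.4]{bct}, we have to show that suitable actions and coactions produce a datum.
We use the classical criterion that, in the presence of \eqref{eq:unit}, $m$ is associative if and only if
\begin{equation}\label{eq:assoc}
\psi(B\ot m_A)=m_r(\psi\ot A)\qquad\text{and}\qquad\psi(m_B\ot A)=m_l(B\ot\psi);
\end{equation}
see \cite[Theorem 2.5]{cimz}, or \cite[Prop.~2.2]{bd2} with trivial cocycle. Its dual is a criterion for coassociativity.

Let $A$ and $B$ be algebras and coalgebras. This time we start from morphisms $\alpha:B\ot A\to A$, $\beta:B\ot A\to B$,
$\lambda:A\to B\ot A$ and $\rho:B\to B\ot A$. We define
\begin{equation}\label{eq:psiphi}
\psi=(\alpha\ot\beta)(\Delta_B\bx\Delta_A),\qquad\phi=(m_B\ot m_A)(\lambda\bx\rho),
\end{equation}
and we define the eight morphisms in \eqref{eq:names} by the last expression given for each of them.
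A component now stands for its explicit form in Proposition \ref{pr:table}. Consider the following conditions.
\begin{itemize}
\item[(C1)] \eqref{eq:N1} holds; $(A,\alpha)$ is a left $B$-module, $(B,\beta)$ is a right $A$-module, $(A,\lambda)$ is a left
$B$-comodule, $(B,\rho)$ is a right $A$-comodule; and
\begin{align*}
\alpha(B\ot\eta_A)&=\eta_A\va_B,&\beta(\eta_B\ot A)&=\eta_B\va_A,&\va_A\alpha&=\va_B\ot\va_A=\va_B\beta,\\
(B\ot\va_A)\lambda&=\eta_B\va_A,&(\va_B\ot A)\rho&=\eta_A\va_B,&\lambda\eta_A&=\eta_B\ot\eta_A=\rho\eta_B.
\end{align*}
\item[(C2)] $\cp{AA}{AA}$ and $\cp{BB}{BB}$ hold, and
\begin{align*}
\alpha(B\ot m_A)&=\mu_A(\psi\ot A),&\beta(m_B\ot A)&=\mu_B(B\ot\psi),\\
(B\ot\Delta_A)\lambda&=(\phi\ot A)\delta_A,&(\Delta_B\ot A)\rho&=(B\ot\phi)\delta_B.
\end{align*}
\item[(C3)] One of the four triples of components displayed in (iv--vii) of Theorem \ref{th:main} holds.
\end{itemize}
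In \cite[Theorem 5.4]{bct}, (C1) is (i--v), (C2) is (vi), and (C3) is (vii). Conditions (C1) and (C2) are invariant under
both symmetries.

The next Lemma is essentially \cite[Prop.~2.6]{bd1}. We include a proof, which is a condensed form of the argument in
\cite[Lemmas 5.1 and 5.2]{bct}. By the hexagon axioms $\bx$ is associative. It also extends to morphisms whose targets are
split into three factors, by applying it twice, and the two ways of doing so agree.

\begin{lemma}\label{le:datum}
If {\rm (C1--C3)} hold, then $(A,B,\psi,\phi)$ is a normalized datum, and $p\psi=\alpha$, $\pi\psi=\beta$, $\phi j=\lambda$,
$\phi i=\rho$.
\end{lemma}

\begin{proof}
Inserting (C1) in \eqref{eq:psiphi} gives $p\psi=\alpha$, $\va\psi=\va_B\ot\va_A$ and
$\psi(\eta_B\ot A)=(A\ot\eta_B\va_A)\Delta_A=j$. By symmetry we obtain the four stated formulas, \eqref{eq:unit} and
\eqref{eq:N2}. So Section \ref{se:comp} applies, and each triple in (C3) yields, by weakening, all of
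\[
\cp{AA}{BA},\quad\cp{BB}{BA},\quad\cp{BA}{AA},\quad\cp{BA}{BB}.
\]
This set is invariant under both symmetries, so it is enough to prove the first equation in \eqref{eq:assoc}.
By $\cp{BA}{BB}$ and the coassociativity of $\Delta_A$ and $\Delta_B$,
\begin{equation}\label{eq:step1}
\begin{aligned}
(A\ot\Delta_B)\psi&=(\alpha\ot\mu_B\ot\beta)\bigl((B\ot\Delta_B)\Delta_B\bx(A\ot\delta_A)\Delta_A\bigr)\\
&=(\alpha\ot\mu_B\ot\beta)\bigl((\Delta_B\ot B)\Delta_B\bx(\Delta_A\ot B\ot A)\delta_A\bigr)\\
&=(m_l\ot\beta)(\Delta_B\bx\delta_A),
\end{aligned}
\end{equation}
since $(\alpha\ot\mu_B)\bigl(\Delta_B\bx(\Delta_A\ot B)\bigr)=(A\ot m_B)(\psi\ot B)=m_l$.
By (C2), and because $\alpha$ and $\beta$ are actions,
\[
\alpha(B\ot\mu_A)=\mu_A(\psi\ot\alpha)=\mu_A(m_l\ot A),\qquad\beta(B\ot m_A)=\beta(\beta\ot A).
\]
Using first $\cp{AA}{AA}$, then these two formulas, and then \eqref{eq:step1}, we conclude that
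\begin{align*}
\psi(B\ot m_A)&=\bigl(\alpha(B\ot\mu_A)\ot\beta(B\ot m_A)\bigr)(\Delta_B\bx\delta_A\bx\Delta_A)\\
&=(\mu_A\ot\beta)\bigl((m_l\ot\beta)(\Delta_B\bx\delta_A)\bx\Delta_A\bigr)\\
&=(\mu_A\ot\beta)\bigl((A\ot\Delta_B)\psi\bx\Delta_A\bigr)=(m_A\ot B)(A\ot\psi)(\psi\ot A).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{th:act}
Let $A$ and $B$ be algebras and coalgebras with $\va_A\eta_A=\Id$. The pairs $(\psi,\phi)$ for which $H$ is a bialgebra
correspond bijectively, through \eqref{eq:psiphi}, to the quadruples $(\alpha,\beta,\lambda,\rho)$ that satisfy
{\rm (C1--C3)}. In the presence of {\rm (C1)} and {\rm (C2)}, the four triples in {\rm (C3)} are equivalent.
\end{theorem}

\begin{proof}
Assume (C1--C3). By Lemma \ref{le:datum} we have a normalized datum, from which the quadruple can be recovered.
The components \eqref{eq:common} hold by \eqref{eq:psiphi} and (C2). Hence $H$ is a bialgebra by Theorem \ref{th:main},
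and then all four triples hold.

Conversely, let $H$ be a bialgebra, and define $\alpha,\beta,\lambda,\rho$ as in Section \ref{se:comp}. The datum is
normalized and all components hold. This gives \eqref{eq:psiphi}, (C3) and the two components in (C2).
Composing the first equation in \eqref{eq:assoc} with $p$ and with $\pi$, we find
$\alpha(B\ot m_A)=\mu_A(\psi\ot A)$ and $\beta(B\ot m_A)=\beta(\beta\ot A)$. From \eqref{eq:unit} and \eqref{eq:N2} we get
$\alpha(\eta_B\ot A)=\Id_A$, $\alpha(B\ot\eta_A)=\eta_A\va_B$ and $\va_A\alpha=\va_B\ot\va_A$.
The remaining equations in (C1) and (C2) are the images of these five under the symmetries.
\end{proof}

\end{document}
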